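# Log-Normal Relaxation and Super-Arrhenius Times in a Shaken Random Field Lattice Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The late-time dynamics of the random field lattice gas under gravity, previously studied by simulation, is determined rigorously up to constants in the exponents. For a pile of height of order $L$, shaken continuously with amplitude $x$, time enters through $s=\ln t/[L\ln(1/x)]$. The largest bulk density deficit over all initial packings is $\exp[-\Theta(s^2)]$. The local density autocorrelation function follows the same law for every initial packing, once the system is old enough. Equilibrium is reached in a time $x^{-\Theta(L\sqrt{\ln L})}$, so the barrier grows faster than the height of the pile. These behaviors are traced to rare regions of uniform field.

## I. Introduction

A gently vibrated granular pile compacts extremely slowly, and experiments are well fitted by an inverse logarithm of time [1]. Frustrated lattice gases reproduce this behavior and also display aging [2–4]. A particularly simple one is the random field model of Piccioni, Nicodemi and Galam [5]. Their simulations on a $30\times60$ lattice gave an inverse logarithmic compaction and a two-time correlation function scaling with $\ln t_w/\ln t$.

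The theory of such models has relied on approximate equations for the density profile [3,6]. These suggest that slow relaxation lasts up to a time $x^{-M}$, where $M$ is the number of filled layers [3]. On the other hand, rare regions are known to produce a decay $\exp[-k(\ln t)^2]$ in two-dimensional dilute magnets with spin-flip dynamics [7,8]. The anomaly is absent from the spectral gap of the dilute lattice gas with conserved particles and no gravity [9]. We know of no rigorous result on the dynamics of the model of Ref. [5].

This paper has two purposes. The first is to replace the numerical fits by upper and lower bounds of matching form, valid at any fixed amplitude. The second is to identify the barriers responsible for them. We show that a defective region of $r^2$ sites can always be repaired with $O(r)$ vacancies, and that some regions need that many. Since the vacancies must come from the surface, the barrier is of order $rL$.

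We first describe the geometry of the disorder and the transport of particles through it. We then treat compaction, the autocorrelation function and the equilibration time, and finally compare with earlier work.

## II. The model

The sites are the points $i=(a,y)$ with $a+y$ even, $a$ taken modulo $2L$, and $0\le y<\kappa L$. The neighbors of $(a,y)$ are $(a\pm1,y\pm1)$. This tilted square lattice has $L$ sites per row and $V=\kappa L^2$ sites in all, and it carries $N=L^2$ particles. The integer $\kappa$ is fixed and exceeds an absolute constant, so that the lid is well above the pile. The quenched fields $h_i=\pm1$ are independent and unbiased.

With the infinite couplings of Ref. [5], a particle at $i$ has orientation $h_i$, and neighboring particles must have opposite orientations. A configuration is therefore a set $\eta$ of $N$ sites containing no two neighbors with equal fields. We write $n_i$ for the occupation numbers and $E(\eta)=\sum_i y_in_i$ for the energy.

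A *cluster* is a maximal connected set of sites with equal field. The constraint acts only inside clusters. Let $\alpha(K)$ be the largest number of particles that a cluster $K$ can hold, and let $d_K=\alpha(K)-|\eta\cap K|$ be its *deficit*. The cluster is *full* if $d_K=0$.

The letters $c$ and $A$ denote small and large positive constants. They depend only on $\kappa$ and may change from line to line. All results hold for large $L$, on a set of field configurations whose probability tends to one. How large $L$ must be may depend on the amplitude.

Divide the box into square *cells* of side $2\ell$, each with $b=2\ell^2$ sites. The constant $\ell$ is chosen below, and $L$ is taken to be a multiple of $4\ell$. Let $a_1<\dots<a_\ell$ be the sites of row $y$ in a cell. The cell is *good* if, for each of its rows and each sign, some $k<\ell$ satisfies
$$h(a_k+1,\,y\pm1)\ne h(a_{k+1},\,y),\tag{1}$$
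and if the same holds with rows and columns exchanged. Conditions involving sites outside the box are dropped. A cell is bad with probability at most $p=8\ell\,2^{1-\ell}$. Similar good squares were used by Shapira for constrained spin models [10].

Two cells *touch* if they share a side or a corner. *Paths* of cells step through sides only. An *island* is a maximal set of bad cells connected by touching. Its *hull* consists of the cells that cannot be joined to the exterior of its bounding rectangle by a path avoiding the island. Let $S(z)$ be the union of the islands whose hull contains the cell $z$. We call $z$ *free* if $S(z)$ is empty.

The *level* of a cluster $K$ is the least integer $r$ such that $|K|\le r^2$ and $|S(z)|\le r^2$ for every cell $z$ meeting $K$.

**Lemma 1.** *For a suitable $\ell$, the following hold with probability tending to one.*

1. *All clusters and islands have size $O(\ln L)$, and at least $4/5$ of the cells are free.*
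2. *For every $r\ge A$, at most $Ve^{-cr^2}$ sites lie in clusters of level above $r$. In particular, no level exceeds $r_{\max}=A\sqrt{\ln L}$.*
3. *In every row, $\sum_i|K_i|^6\le AL$, where $K_i$ is the cluster of site $i$.*

*Proof.* The site percolation threshold of the square lattice exceeds $1/2$ [11], and subcritical cluster sizes have exponential tails [12]. Hence $P(|K_i|\ge n)\le Ae^{-cn}$.

Among any $n$ cells, at least $n/4$ have independent states, so all are bad with probability at most $p^{n/4}$. The number of possible islands of size $n$ whose bounding rectangle contains $z$ grows at most exponentially. So does the number of families of such islands with total size $n$. For large $\ell$, the size of the island containing $z$ and the size of $S(z)$ are therefore each at least $n$ with probability at most $10^{-n}$. This gives the size bounds in (1), and it shows that a site has level above $r$ with probability at most $e^{-2cr^2}$ for $r\ge A$.

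Once oversized clusters and islands are discarded, being free or having level above a fixed $r$ depends only on fields within distance $O(\ln L)$. Chebyshev's inequality then gives the rest of (1), and it gives (2) for each fixed $r$. By Markov's inequality, (2) fails at $r$ with probability at most $e^{-cr^2}$. This is summable, so (2) holds for all $r$ together.

For (3), truncate $|K_i|$ at $O(\ln L)$ and split the row into $O(\ln L)$ families of independent variables. Their means are bounded. Hoeffding's inequality gives a failure probability per row smaller than any power of $1/L$. ∎

Fix a cell $z$, and call the cells of $S(z)$ *marked*. The other islands can be bypassed.

**Lemma 2.** *Let $z'$ be $z$, a marked cell, or a cell touching a marked cell. Any path from $z'$ to a free cell can be replaced by one that uses only good cells and marked cells of the original path.*

*Proof.* Let $T$ be an unmarked island. We first check that $z'$ lies outside its hull. For $z'=z$ this is the definition. Otherwise, $z'$ belongs to or touches a marked island $T'$. The cells of $T'$ and those touching it form a path-connected set that avoids $T$. If this set met the hull of $T$, it would lie inside it. So would the hull of $T'$, which contains $z$, and $T$ would be marked.

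The cells outside the hull of $T$ that touch $T$ are good. They form a path-connected set, by the connectivity theorem for outer boundaries in a box [13]. Reroute the path through them, between its first entry into the hull and its last exit. No bad cell is added, so the unmarked islands can be eliminated one after another. ∎

## III. The shaking

We consider continuous shaking, the protocol used for the correlation measurements of Ref. [5]. Each particle attempts each downward hop at rate $1$ and each upward hop at rate $x$, where $0<x<1$ is fixed. A hop is accepted if the new configuration is allowed. The particle takes the orientation of its new site, since otherwise it could never leave its cluster.

Every sequence of hops can be reversed. The rates $R(\eta,\xi)$ satisfy detailed balance with respect to $\mu(\eta)\propto x^{E(\eta)}$. We write $P_t$ for the transition matrix, use the norm and scalar product of $L^2(\mu)$, and set
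$$\mathcal E(u)=\tfrac12\sum_{\eta,\xi}\mu(\eta)R(\eta,\xi)\,[u(\eta)-u(\xi)]^2 .$$
Let $\nu_t$ be the distribution at time $t$, and let $u_t=(\nu_t/\mu)^{1/2}$.

**Lemma 3.** *For every initial condition and every $t\ge x^{-L}$, one has $\mathcal E(u_t)\le t^{-1/3}$.*

*Proof.* The total jump rate is at most $\Lambda=4N$. Thus $\nu_t$ is a Poisson mixture, with mean $\Lambda t$, of distributions that do not depend on $t$. Differentiating the Poisson weights gives $\sum_\eta|\partial_t\nu_t(\eta)|\le(\Lambda/t)^{1/2}$.

Put $f=u_t^2$ and $\varphi=\ln\max(f,1/t)$. Then $|\varphi|\le\ln t+\ln(1/\mu_{\min})$, and $\ln(1/\mu_{\min})=O(L^3)$. The inequality $(\sqrt g-\sqrt{g'})^2\le\frac14(g-g')\ln(g/g')$, applied to the truncated values of $f$, yields
$$[u_t(\eta)-u_t(\xi)]^2\le\tfrac12[f(\eta)-f(\xi)][\varphi(\eta)-\varphi(\xi)]+2/t .$$
Summing gives $\mathcal E(u_t)\le-\frac12\sum_\eta\varphi\,\partial_t\nu_t+\Lambda/t$, which is at most $t^{-1/3}$. ∎

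### A. Carrying a particle through the pile

We now build a mobile group of vacancies, in the spirit of those used for kinetically constrained lattice gases [14]. The construction must work in every configuration.

Fix an interior site of each cell as its *center*. A lone particle moves freely over the interior sites of an empty rectangle, and hence between the centers of adjacent empty cells. To *clear* a cell means to bring its particles to the center of an adjacent empty cell, each being taken away before the next one moves. This is possible in two situations.

(a) *A good cell can be cleared into any adjacent empty cell.* Suppose the empty cell lies above, and work down row by row. Choose $k$ as in Eq. (1). A particle at $(a_k,y)$ can hop to $(a_k+1,y+1)$ whether or not $(a_{k+1},y)$ is occupied. One more upward hop brings it to the interior of the empty rectangle above. The other particles of the row follow in order of their distance from $a_k$, each first hopping upward and toward $a_k$.

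(b) *Any cell can be cleared if the other three cells of a $2\times2$ block are empty.* Suppose it is the lower right cell. Take its rows from the top and each row from the left. Each particle can hop twice up and to the left, which brings it to the interior of an empty rectangle.

The other directions follow by symmetry. Call a cell *passable* if it is good, is empty, or contains only a particle at its center. Put $q=2b+1$.

**Lemma 4.** *Let $z_1,\dots,z_n$ be a self-avoiding path of passable cells, the first $q+1$ of which are empty. Any particle in $z_n$ can be moved to the center of $z_1$, with everything else restored. All intermediate configurations differ from the initial one at a bounded number of sites.*

*Proof.* Clear $z_{q+2},z_{q+3},\dots,z_n$ in turn, each into its predecessor. Park the first $q+1$ particles at the centers of $z_1,\dots,z_{q+1}$. Use each later particle to refill the rearmost vacated position. A cell is refilled by reversing its clearing into its successor.

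During the refilling, more than $2b$ positions are vacated. There is therefore at least one cell between the cell being refilled and the cell being cleared, and all cells between them are empty. This makes each step possible. At the end, the last $q+1$ positions in the refilling order are vacant, and they include all those of $z_n$.

Now start from the desired final configuration and do the same, parking only $q$ particles because $z_1$ already holds one. The two procedures end in the same configuration. This is also true if the path has too few particles for refilling to begin. Follow the first procedure and reverse the second. ∎

Group the cells into disjoint horizontal runs of $2q+2$ cells. At most $N=V/\kappa$ runs contain a particle, and at most $1/5$ of the cells are not free. If $\kappa\ge5b(2q+2)$, at least half of the runs are therefore empty and contain a free cell. We choose one of them as a *home*, and we use free cells in the others as *stores*. In each application they are chosen away from the polylogarithmically many cells being rearranged.

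Suppose a path of passable cells joins a particle to the home. Stop the path where it first enters the home, and continue along the longer part of the home. Lemma 4 brings the particle into the home. Lemmas 2 and 4, with the motion reversed, then take it to the center of an empty store.

We call this operation *deleting* the particle, and its reverse *inserting* one. Only a bounded number of other particles are displaced in the process, and they are all put back.

### B. Reaching a particle behind islands

**Lemma 5.** *Let $n=|S(z)|$. Any particle in $z$ can be deleted, with everything else restored, while at most $A(1+\sqrt n)$ particles are in store at any time.*

*Proof.* For $n=0$, use Lemma 2. Otherwise put $k=\lceil\sqrt n\,\rceil$, and call a row of cells a *road* if its marked cells are empty. A road is joined to the home by a path whose marked cells are empty.

The basic move empties or refills a marked cell. It requires that the other three cells of a $2\times2$ block be joined to the home by paths whose marked cells are empty. Each of the three is then either empty or good, and by Lemma 2 it is reached through passable cells. Delete their particles, clear the marked cell by (b) while deleting its particles, and restore the three cells. Refilling is the reverse.

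Given a road and a second row at most $k$ rows away, consider in each column the segment joining the two rows. Start to the left of all marked cells. Suppose that the marked cells of the segment in column $j$ are empty.

- Empty the marked cells of the segment in column $j+1$, moving away from the road. Each forms a block with two cells of column $j$ and the preceding cell of column $j+1$.
- Refill the marked cells of the segment in column $j$, other than the road cell, moving toward the road. Each forms a block with two cells of column $j+1$ and the next cell of column $j$.

In this way the segment travels across all the marked cells. If we leave its end cell empty in every column, the second row becomes a road. The same state, with two roads, is reached by starting from the second road alone. By reversal, a road can therefore be moved by up to $k$ rows.

Among any $k$ consecutive rows, one has at most $n/k\le k$ marked cells. Start from a row just above all marked cells, or just below them if they reach the lid. Move the road toward $z$ through such rows until it is within $k$ rows of $z$. Then send a segment that ends in the row of $z$ to the column of $z$, refilling behind it. At most $4k+3$ cells have been emptied at any time.

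If $z$ is marked, it is now empty. If not, it is good, and the chosen particle can be deleted. In either case we reach the same configuration as if that particle had been deleted from the start. Reversing the procedure for the latter initial state completes the proof. ∎

### C. The cost of rearranging a cluster

**Proposition.** *There is a constant $A_0$ with the following property. Let $\Phi$ be a map defined on some set of configurations. Suppose $\Phi\eta$ arises from $\eta$ by changing the content of one cluster of level at most $r$, and removing at most one particle from a second such cluster. Then, for every function $u$,*
$$\sum_\eta\mu(\eta)\,[u(\eta)-u(\Phi\eta)]^2\le x^{-A_0rL}\,\mathcal E(u).\tag{2}$$

*Proof.* We may assume $r\le r_{\max}$. Let $\sigma$ and $\sigma'$ be the old and new contents of the first cluster $K$. They can be connected by single additions and removals, through allowed sets whose sizes lie between $|\sigma|-Ar$ and $|\sigma'|$. This is a standard type of reconfiguration bound [15], and we recall the argument.

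A planar graph with $n$ vertices can be split into two parts of size at most $2n/3$, with no edge between them, by removing at most $\sqrt{8n}$ vertices [16]. Empty this separator. Convert the two parts recursively, beginning with the one that gains more particles. Then fill the separator as in $\sigma'$. The largest drop $D(n)$ below the smaller of the initial and final sizes obeys $D(n)\le\sqrt{8n}+D(2n/3)$, so $D(n)=O(\sqrt n)$. To avoid exceeding $|\sigma'|$, postpone any addition that would do so until a removal makes room for it.

Now delete the particle from the second cluster, if there is one. Perform each addition and removal in $K$ by Lemma 5. This gives a sequence of hops from $\eta$ to $\Phi\eta$, with $O(r)$ particles in store at any time.

An intermediate configuration $\xi$ differs from $\eta$ at $O(r^2)=O(\ln L)$ sites. It can be obtained from $\eta$ by moving at most $r^2$ particles within $K$, each by at most $r^2$ rows, and $O(r)$ others by at most $\kappa L$ rows. Hence $\mu(\eta)\le x^{-ArL}\mu(\xi)$.

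After loops are erased, each sequence has at most $V^{O(\ln L)}$ steps. Each transition is used by at most $V^{O(\ln L)}$ starting configurations, and each rate is at least $x$. Since $V^{O(\ln L)}=e^{o(L)}$, the Cauchy–Schwarz inequality along the sequences gives Eq. (2). ∎

## IV. Compaction

Let the *bulk* $B$ be the union of the clusters that meet the rows $y<L/2$. Let $\rho(t)$ be its density. The largest possible value of this density is
$$\rho_{\max}=\frac1{|B|}\sum_{K\subset B}\alpha(K).$$
We measure time through the variable $s$ defined by $t=x^{-sL}$.

**Theorem 1.** *(a) If $s\ge A$, every initial configuration satisfies*
$$\rho_{\max}-\langle\rho(t)\rangle\le e^{-cs^2}+x^{L/7}.\tag{3}$$
*(b) If $1\le s\le c\sqrt{\ln L}$, there is an initial configuration for which, with probability $1-o(1)$,*
$$\rho_{\max}-\rho(t')\ge e^{-As^2}\quad\text{for all }t'\le t.\tag{4}$$

The worst-case deficit is thus $\exp[-\Theta(s^2)]$ throughout $A\le s\le c\sqrt{\ln L}$.

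### A. Filling of the clusters

Every configuration has at least $N/4$ particles at heights $y\ge3L/4$. By Lemma 1, one of them lies in a cluster whose level is at most a constant $r_1$.

Let $K\subset B$ have level at most $r$, with $r\ge r_1$. If $K$ is not full, define $\Phi\eta$ by removing such a particle and giving $K$ a content with one more particle. The energy falls by at least $L/5$, and each image has at most $V2^{|K|}$ preimages.

Let $\nu=u^2\mu$ be any probability distribution. Use $u(\eta)^2\le2u(\Phi\eta)^2+2[u(\eta)-u(\Phi\eta)]^2$ and Eq. (2) to obtain
$$\nu(d_K\ge j+1)\le x^{L/6}\,\nu(d_K\ge j)+2x^{-A_0rL}\mathcal E(u).$$
Iteration gives
$$\nu(d_K\ge j)\le x^{jL/6}+4x^{-A_0rL}\mathcal E(u).\tag{5}$$

Take $\nu=\nu_t$ and $r=\lfloor s/(6A_0)\rfloor$. By Lemma 3,
$$x^{-A_0rL}\mathcal E(u_t)\le x^{sL/6}.\tag{6}$$
Each bulk cluster of level at most $r$ is therefore full except with probability $x^{L/7}$. The other clusters occupy at most a fraction $2\kappa e^{-cr^2}$ of the bulk. This proves Eq. (3).

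The choice $u=1$ in Eq. (5) shows that the equilibrium bulk density is within $x^{L/6}$ of $\rho_{\max}$.

### B. Traps

The lower bound comes from regions that behave like the hard-square gas, whose cage effects were studied in Ref. [17].

Consider a square with horizontal and vertical sides whose corners are lattice sites. Its sites are of two kinds. The *vertices* form a grid, labeled by $(j,k)$ with $0\le j,k\le2m$. The *faces* are the centers of the grid squares, and each face neighbors its four corners. Define
$$v_0=(m-2,m),\qquad v_1=(m,m),\qquad v_2=(m+1,m).$$
The *core* consists of $v_1$, $v_2$ and the two faces adjacent to both.

The square is a *trap* of size $m$ if the field is negative on the core and on the outer neighbors of the square, and positive on the rest of the square. The positive sites then form a cluster $K$. The core is a second cluster, with two full states of equal energy: its two vertices or its two faces.

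Disjoint blocks of side $4m+4$ contain traps independently, each with probability at least $e^{-Am^2}$. By Chebyshev's inequality, the rows $y<L/2$ contain at least $Ve^{-Am^2}$ disjoint traps, simultaneously for all $10\le m\le c\sqrt{\ln L}$. By Lemma 1, in at least half of them both clusters have level at most $Am$, after enlarging $A$. We keep only these traps.

Let $U$ consist of $v_1$, $v_2$ and the empty vertices of $K$. Then
$$U\text{ meets at most }d_K+2\text{ rows and at most }d_K+2\text{ columns of the grid.}\tag{7}$$
To see this, assign each row of faces to the adjacent row of vertices farther from row $m$. If $f\ge1$ positive faces in a row are occupied, the assigned row has at least $f+1$ empty vertices of $K$. Hence the number of empty vertices of $K$, minus the number of its occupied faces, is at least the number of rows containing an empty vertex of $K$.

It follows that $K$ is full exactly when all its vertices are occupied, and that Eq. (7) holds for rows. For columns, assign each column of faces away from the core, and assign the middle one to column $m$. The same count applies.

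We next use the rectangle closure of bootstrap percolation [18]. Start from the points of $U$. Repeatedly replace two rectangles containing vertices at sup-distance at most one by their bounding rectangle. The result $[U]$ is the smallest union of mutually separated rectangles that contains $U$. Each of its rectangles is the closure of the points of $U$ inside it, and has such a point in every row and column.

Let $Z$ be the set of vertices within sup-distance $3$ of $v_1$. Call the trap *sealed* if its core is full and $[U]\cap Z$ equals $\{v_1,v_2\}$ or $\{v_0,v_1,v_2\}$. In the second case $v_0$ is a rectangle by itself, so it is empty and $d_K\ge1$. We then say that the trap *hides a vacancy*.

**Lemma 6.** *If a trap is sealed and $d_K\le m-6$, no hop changes the core or the set $[U]\cap Z$.*

*Proof.* The core is full, so no particle can enter it or hop within it. All vertices surrounding it are occupied, so no particle can leave it.

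A hop between a vertex and a face of $K$ requires the other three corners of that face to be in $U$. The vertex lies in their closure, so $[U]$ is unchanged.

The only other hops that change $U$ add or remove a vertex on the boundary of the square. Let $Q$ be the rectangle containing that vertex in the closure of the larger of the two sets $U$. The two closures agree outside $Q$. By Eq. (7), $Q$ has at most $m-3$ rows and at most $m-3$ columns. It therefore does not reach $Z$. ∎

To prove Eq. (4), take $m=\lceil6s\rceil+12$. Let $\Omega$ be the set of configurations in which every retained trap of size $m$ hides a vacancy and has $d_K\le m-6$. This set is nonempty, since the particles not needed in the traps fit on alternate rows in the upper half of the box. On $\Omega$, the density deficit is at least $e^{-As^2}$.

By Lemma 6, the dynamics can leave $\Omega$ only from a configuration in which some trap has $d_K=m-6$. Given such a configuration, replace the content of that $K$ by all its vertices except $v_0$. Take the $m-7$ missing particles from heights $y\ge3L/4$. The image lies in $\Omega$, its energy is lower by at least $(m-7)L/4-O(m^3)$, and it has at most $V^m2^{|K|}$ preimages. Therefore
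$$\mu(d_K=m-6\mid\Omega)\le x^{(m-7)L/5}\le x^{(s+1)L}.$$

The measure $\mu(\cdot\mid\Omega)$ is stationary for the dynamics with exits from $\Omega$ suppressed. Starting from it, the expected number of attempted exits before time $t$ is at most
$$4NV\,t\,x^{(s+1)L}=4NVx^L=o(1).$$
Some individual configuration in $\Omega$ has an exit probability no larger than this. This proves Eq. (4). ∎

## V. The density-density autocorrelation function

The configurations used for Eq. (4) are specially prepared. The same law can be seen from any initial condition, including a randomly poured pile, by measuring correlations. Let $\bar n_i$ be the equilibrium mean of $n_i$, put $g_i=n_i-\bar n_i$, and define
$$C(t_w+t,t_w)=\frac1{|B|}\sum_{i\in B}\big\langle g_i(t_w+t)\,g_i(t_w)\big\rangle .\tag{8}$$

**Theorem 2.** *Let $t=x^{-sL}$ with $A\le s\le c\sqrt{\ln L}$. For every initial configuration,*
$$|C(t_w+t,t_w)|\le e^{-cs^2}\quad\text{for all }t_w\ge0,\tag{9}$$
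$$C(t_w+t,t_w)\ge e^{-As^2}\quad\text{for all }t_w\ge t^A.\tag{10}$$

*Proof of Eq. (9).* Take $r$ as in Eq. (6), and let $K\subset B$ have level at most $r$. Let $\pi_K$ be the distribution proportional to $x^E$ on its full states. On configurations where $K$ is full, let $\bar u$ be the average of $u_t$ over the content of $K$ with weights $\pi_K$.

Equations (2) and (6), with Jensen's inequality, give $\|(u_t-\bar u)1_{d_K=0}\|^2\le x^{sL/6}$. The measures $u_t^2\mu$ and $\bar u^2\mu$ therefore differ on this set by at most $2x^{sL/12}$ in total mass. Under the second measure, the content of $K$ is distributed in proportion to $\pi_K$.

Together with Eq. (5), this shows that the law of the content of $K$ is within $x^{L/8}$ of $\pi_K$. The same is true in equilibrium. Thus $|\langle g_i(t)\rangle|\le2x^{L/8}$ for $i\in K$, whatever the initial state. Apply this to the state at time $t_w$, and bound the contribution of the other clusters by Lemma 1. ∎

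*Proof of Eq. (10).* Write $u=u_{t_w}$ and $\delta=\mathcal E(u)\le t^{-A/3}$. The term $i$ of Eq. (8) is
$$C_i=\sum_{\eta,\xi}\mu(\eta)P_t(\eta,\xi)\,u(\eta)^2g_i(\eta)g_i(\xi).$$
Replacing $u(\eta)^2$ by $u(\eta)u(\xi)$ turns it into $\|P_{t/2}(ug_i)\|^2$. By Cauchy–Schwarz, the error is at most $[2\langle u,(1-P_t)u\rangle]^{1/2}\le(2t\delta)^{1/2}$. For large $A$, we obtain
$$C_i\ge\|P_{t/2}(ug_i)\|^2-x^L.\tag{11}$$
No site can therefore contribute less than $-x^L$.

Take a retained trap of size $m=\lceil6s\rceil+12$. When it is sealed, hides no vacancy and has $d_K\le m-6$, set $\psi=+1$ if $v_1$ is occupied and $\psi=-1$ if it is not. Otherwise set $\psi=0$.

By Lemma 6, a hop can change $\psi$ only by one unit, and only between configurations with $d_K\ge m-6$. Hence
$$\mathcal E(u\psi)\le2\delta+4N\,\nu_{t_w}(d_K\ge m-6).$$
The level of $K$ is $O(s)$, and $(m-6)/6\ge s+1$. If the constant in $t_w\ge t^A$ is large enough, Eq. (5) gives $t\,\mathcal E(u\psi)=o(1)$. The spectral theorem then yields
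$$\|(1-P_{t/2})(u\psi)\|^2\le\tfrac t2\,\mathcal E(u\psi)=o(1).$$

By Eq. (5), both $K$ and the core are full with probability $1-o(1)$, under $\nu_{t_w}$ and under $\mu$. On this event $\psi=\pm1$ and $n_{v_1}=(1+\psi)/2$. The two full states of the core have equal energy, so $\bar n_{v_1}=\frac12+o(1)$. It follows that
$$\|u\psi\|=1-o(1),\qquad\|ug_{v_1}-u\psi/2\|=o(1).$$
Equation (11) now gives $C_{v_1}\ge\frac14-o(1)$, uniformly over the retained traps. There are at least $|B|e^{-As^2}$ of them, and $x^L$ is negligible in comparison. Summing over the sites proves Eq. (10). ∎

## VI. The equilibration time

Let $\tau_{\rm rel}$ be the inverse spectral gap. Let $\tau_{\rm mix}$ be the time after which $\nu_t$ is within total variation $1/4$ of $\mu$ for every initial configuration.

**Theorem 3.** *The dynamics is irreducible, and both $\tau=\tau_{\rm rel}$ and $\tau=\tau_{\rm mix}$ satisfy*
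$$c\,L\sqrt{\ln L}\;\le\;\frac{\ln\tau}{\ln(1/x)}\;\le\;A\,L\sqrt{\ln L}.\tag{12}$$

*Proof.* The two times differ by at most a factor $O(\ln(1/\mu_{\min}))=O(L^3)$ [19]. In equilibrium, the whole bulk is full with probability $1-o(1)$. Theorem 1(b) with $s=c\sqrt{\ln L}$ therefore gives the lower bound. It remains to bound $\tau_{\rm rel}$ from above.

Order the clusters by the height $y_K$ of their lowest site. Assign target occupation numbers by filling them to capacity in this order, until all $N$ particles are used. Let $y_*$ be the value of $y_K$ for the last cluster used. Let $G$ be the set of configurations with these occupation numbers.

For $\eta\notin G$, define $\Phi\eta$ by a fixed rule that moves one particle from a cluster above its target to a cluster below its target, rearranging the latter if necessary. Every orbit reaches $G$ in at most $N$ steps.

Suppose $\xi$ lies on the orbit of $\eta$. Among the clusters whose content has changed, those before the last target cluster have gained particles, and those after it have lost particles. Measuring heights from $y_*$, we find
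$$E(\eta)-E(\xi)\ge\sum_{K\text{ changed}}\big(|y_K-y_*|-|K|^2\big).$$
Consequently
$$\sum_{\eta:\ \xi\text{ on its orbit}}\frac{\mu(\eta)}{\mu(\xi)}\le\prod_K\Big(1+2^{|K|}x^{|y_K-y_*|-|K|^2}\Big)\le e^{A_xL},\tag{13}$$
where $A_x$ may depend on $x$.

To verify the last inequality, put $D=|y_K-y_*|$. The logarithm of a factor is at most $x^{D/2}$ when $D$ exceeds a suitable multiple of $|K|^2$, and at most $A_x|K|^2$ otherwise. In both cases it is at most $A_x|K|^6/(1+D)^2$. Now sum row by row, using part (3) of Lemma 1.

Conditioned on $G$, the clusters are independent. The variance of a function of independent variables is at most the sum of its mean conditional variances in the individual variables. Each of these is controlled by Eq. (2). If $u_G$ is the mean of $u$ on $G$, this gives
$$\sum_{\xi\in G}\mu(\xi)[u(\xi)-u_G]^2\le Vx^{-A_0r_{\max}L}\mathcal E(u).$$

Write $u(\eta)-u_G$ as the sum of the increments along the orbit of $\eta$ and the remaining difference at its endpoint. Cauchy–Schwarz, with Eqs. (2) and (13), yields
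$$\operatorname{Var}_\mu(u)\le2(N+V)\,e^{A_xL}\,x^{-A_0r_{\max}L}\,\mathcal E(u).$$
This proves irreducibility. Since $r_{\max}=A\sqrt{\ln L}$, it also proves the upper bound. ∎

For $t_w\gg\tau_{\rm mix}$, every bounded two-time function is close to its stationary form. Aging thus ends on the scale of Eq. (12). By Theorem 1(b), some packings are still out of equilibrium at times whose logarithm has the same order.

## VII. Discussion

The three theorems have a common origin. Regions that need $r$ vacancies occur with frequency $e^{-\Theta(r^2)}$ and relax in a time $x^{-\Theta(rL)}$. The largest of them have $r$ of order $\sqrt{\ln L}$.

This balance between frequency and lifetime is the rare-region argument for dilute magnets [7,8]. There the barrier is the energy of a domain wall. Here the constraint is kinetic, and each missing particle costs an energy proportional to the depth of the region. Gravity and the hard constraint thus bring about an anomaly that is absent for the conservative dynamics of Ref. [9]. They also make the equilibration time much longer than the estimate $x^{-M}$ obtained for a model of stacked planes [3].

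The results put the fits of Ref. [5] in perspective. In a large pile, the equilibrium bulk density is $\rho_{\max}$ up to an exponentially small error, whatever the amplitude. A dependence of the fitted limiting density on $x$ must therefore be a nonequilibrium effect, as the authors of that work suspected. Moreover, an inverse logarithm with size-independent parameters predicts a deficit of order $1/L$ at fixed $s$. Equation (4) shows that no such law holds uniformly over initial packings.

The scope of the results has several limits:

- They concern continuous shaking in a tall box, and not sequences of finite taps.
- They describe times with $\ln t$ at least of order $L\ln(1/x)$, far beyond those simulated. They neither prove nor exclude the fitted forms at earlier times.
- The function (8) measures local density correlations, whereas Ref. [5] measured a normalized correlation of the total bulk density.
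- Equations (3), (9) and (10) apply to a poured pile, but we have not proved Eq. (4) for that initial condition.
- The constants in the upper and lower bounds are not shown to coincide.

## VIII. Conclusions

We have determined the late relaxation of the random field lattice gas under gravity. The worst-case density deficit and the local autocorrelation function of an aged pile both decay as
$$\exp\left[-\Theta\!\left(\frac{\ln^2t}{L^2\ln^2(1/x)}\right)\right].$$
This regime ends at the equilibration time $x^{-\Theta(L\sqrt{\ln L})}$. The upper bounds follow from a construction that repairs any region with a number of vacancies of the order of the square root of its size. The lower bounds follow from explicit traps for which this number cannot be reduced.

It remains open to derive the early logarithmic regime of a poured pile, and to decide whether the constants in the exponents converge as the pile grows.
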